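\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,booktabs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Pre}{\mathit{Pre}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\pop}{\mathit{pop}}
\newcommand{\push}{\mathit{push}}
\newcommand{\rew}{\mathit{rew}}
\newcommand{\col}{\mathit{collapse}}
\newcommand{\EF}{\mathrm{EF}\,}
\newcommand{\EX}{\mathrm{EX}\,}
\newcommand{\AG}{\mathrm{AG}\,}
\newcommand{\st}[1]{\mathsf{#1}}
\newcommand{\conf}[2]{\langle #1,#2\rangle}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}

\title{Saturation for Collapsible Pushdown Systems\\ with Arbitrary Regular Targets}
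\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Collapsible pushdown systems (CPDS) model the control flow of higher-order programs. The saturation algorithm of Broadbent, Carayol, Hague and Serre computes the predecessors of a regular set of configurations of an order-$n$ CPDS in $n$-fold exponential time. It saves one exponential if the system is non-alternating and the target automaton is also non-alternating at order $n$. We show that the condition on the target is unnecessary for every $n\ge2$. The resulting $(n-1)$-EXPTIME bound is optimal even for a fixed system, and it extends to alternating systems when witnesses have polynomially many leaves. We then determine how far the saving survives when reachability questions are nested. It holds for the whole existential fragment of the logic EF. Full EF is $n$-EXPTIME-complete for every $n\ge2$, already for a fixed formula or a fixed system without collapse. This closes a gap left by Hague and To.
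\end{abstract}

\section{Introduction}

A verifier for functional programs has to follow calls whose arguments are themselves functions. \emph{Collapsible pushdown systems} (CPDS) do so with a nested stack whose characters remember the context of their creation. They generate the same trees as higher-order recursion schemes~\cite{HMOS08}. Many safety questions about them ask for the set $\Pre^*(T)$ of configurations that can reach a set $T$ of errors.

When $T$ is regular, this set can be computed by \emph{saturation}, which adds transitions to an automaton for $T$ until a fixed point is reached. The method was developed for pushdown systems by Bouajjani, Esparza and Maler~\cite{BEM97}, among others. Hague and Ong extended it to higher-order stacks~\cite{HO08}. Broadbent, Carayol, Hague and Serre extended it to CPDS and implemented it in the tool C-SHORe~\cite{BCHS12,BCHS17}. Their main theorem takes an alternating order-$n$ CPDS and a \emph{stack automaton} for $T$, and builds a stack automaton for $\Pre^*(T)$ in $n$-EXPTIME.

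For a non-alternating system one expects $(n-1)$-EXPTIME, the complexity of reaching a control state~\cite{E91,BCHS12}. This is obtained in \cite[Section~5.1]{BCHS17} under a further hypothesis: the target automaton must be non-alternating at order $n$. Roughly, it may send only one thread along the outermost stack. The generalisation of Clemente, Parys, Salvati and Walukiewicz makes a similar assumption \cite[Theorem~15]{CPSW15}. The corresponding bound for systems without collapse \cite[Section~3.5]{HO08} counts quadratically many order-$n$ transitions, and so also relies on their having a single successor. The hypothesis is a real restriction, since a conjunction of many conditions on the stack naturally uses many threads. For general targets the best bound that we know of is $n$-EXPTIME.

Once arbitrary targets are allowed, the natural next question is the cost of nesting $\Pre^*$ with Boolean operations. This is model checking for the logic EF. At order $1$ it is PSPACE-complete~\cite{BEM97,W00}. At order $n$, Hague and To proved it $(n-1)$-EXPSPACE-hard and left its exact complexity open~\cite{HT10}. The known upper bound is the $n$-EXPTIME bound for the $\mu$-calculus~\cite{HMOS08}.

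We settle both questions for every $n\ge2$.
\begin{enumerate}
\item For a non-alternating CPDS and \emph{any} stack automaton, a stack automaton for $\Pre^*$ can be built in $(n-1)$-EXPTIME (Theorem~\ref{thm:main}). More generally, this holds for alternating CPDS if we ask for witnesses with at most $b$ leaves, where $b$ is given in unary. The bound is optimal even when the system is fixed (Proposition~\ref{prop:optimal}).
\item EF model checking is $n$-EXPTIME-complete, with or without collapse (Theorem~\ref{thm:ef}). Thus the analogy with order $1$, which suggests $(n-1)$-EXPSPACE, fails unless the two classes coincide.
\item We locate the point where the extra exponential appears. The \emph{level} of a formula counts alternations between existential modalities and negation. An entry $k$ below means that the worst case is $k$-EXPTIME-complete.
\end{enumerate}
\begin{center}
\begin{tabular}{lccc}
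\toprule
 & level 1 & level 2 & level $\ge3$\\
\midrule
fixed formula, control-state atoms & $n-1$ & $n-1$ & $n$\\
formula or regular atoms in the input & $n-1$ & $n$ & $n$\\
\bottomrule
\end{tabular}
\end{center}

Our saturation steps, and the semantic proof of their soundness, are those of~\cite{BCHS12}. We present them on terms, as in~\cite{CPSW15}. The new ingredient is a restriction at order $n-1$ that replaces the restriction at order $n$, together with a proof that it loses no configurations. A general target gives rise to exponentially many states of order $n-1$, but we show that one computation never needs two of the expensive ones side by side.

Section~\ref{sec:prelim} recalls CPDS and their automata. The algorithm is given in Section~\ref{sec:sat} and analysed in Section~\ref{sec:correct}. Section~\ref{sec:ef} applies it to EF, and Section~\ref{sec:lower} proves the lower bounds.

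\section{Preliminaries}\label{sec:prelim}

Let $\exp_0(x)=x$ and $\exp_{i+1}(x)=2^{\exp_i(x)}$. The order $n\ge2$ is fixed throughout, and constants and polynomials may depend on it. Running times refer to a random access machine.

\subsection{Collapsible Pushdown Systems}

An order-$1$ stack is a sequence of characters, and an order-$k$ stack is a sequence of order-$(k-1)$ stacks. Each character carries a link. It is convenient to write stacks as terms.

\begin{defi}[Stacks]
Let $\Sigma$ be a finite alphabet. For $1\le k\le n$, the \emph{order-$k$ stacks} are the finite terms
\[
 a(w_0;w_1,\dots,w_k)\qquad\text{and}\qquad \varepsilon_j(w_{j+1},\dots,w_k)\quad(1\le j\le k),
\]
where $a\in\Sigma$, each $w_i$ with $i\ge1$ is an order-$i$ stack, and $w_0$ is a stack of any order up to $n$.
\end{defi}

In the first form, $a$ is the top character and $w_0$ is the destination of its link. The stack $w_i$ is what remains of the topmost order-$i$ stack after its first element is removed. The second form has no top character, because its topmost order-$j$ stack is empty.

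We write both forms as $h(w_0;w_1,\dots,w_k)$. We call $h$ the \emph{head} and say that $w_i$ is in \emph{slot} $i$. If $h=\varepsilon_j$, then slots $0,\dots,j$ are absent. For $u=h(u_0;u_1,\dots,u_k)$ we put
\[
 u\cdot(w_{k+1},\dots,w_n)=h(u_0;u_1,\dots,u_k,w_{k+1},\dots,w_n).
\]
The operations on $w=a(w_0;w_1,\dots,w_n)$ are the following, where $k\ge2$ except in $\pop_k$:
\begin{align*}
\pop_k(w)&=w_k\cdot(w_{k+1},\dots,w_n),\\
\push_k(w)&=a\bigl(w_0;w_1,\dots,w_{k-1},\,a(w_0;w_1,\dots,w_k),\,w_{k+1},\dots,w_n\bigr),\\
\col_k(w)&=w_0\cdot(w_{k+1},\dots,w_n)\qquad\text{if $w_0$ has order $k$},\\
\push^k_c(w)&=c\bigl(w_k;\,a(w_0;w_1),\,w_2,\dots,w_n\bigr),\\
\rew_c(w)&=c(w_0;w_1,\dots,w_n).
\end{align*}

These terms are the annotated stacks of~\cite{BCHS12}. In~\cite{BCHS17} a link is instead a pointer to a bottom segment of an enclosing stack. Replacing each pointer by the segment it designates, from the bottom upwards, gives a term. This translation commutes with the operations: no operation alters the destination of a surviving link, and the copy made by $\push_k$ gives the same term as its original. It also preserves acceptance by the automata below, which use links only to read their destinations. Hence the automata that we construct are also correct on stacks with pointers.

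\begin{defi}[CPDS]
An \emph{alternating order-$n$ CPDS} is a triple $\cC=(\cP,\Sigma,\cR)$, where $\cP$ is a finite set of control states and $\cR$ is a finite set of rules. A \emph{configuration} $\conf pw$ consists of a control state and an order-$n$ stack. There are two kinds of rule.
\begin{itemize}
\item A rule $(p,a,o,p')$ applies to $\conf pw$ if $w$ has head $a$ and $o(w)$ is defined. It gives the successor $\conf{p'}{o(w)}$.
\item A rule $p\to P$, with $P\subseteq\cP$, applies to every $\conf pw$. It gives all the successors $\conf{p'}w$ with $p'\in P$.
\end{itemize}
The system is \emph{non-alternating} if it has only rules of the first kind.
\end{defi}

Let $T$ be a set of configurations. A \emph{witness} is a finite tree of configurations in which each node either is a leaf in $T$, or has as its children the successors given by one rule. Let $\Pre^{\le b}_\cC(T)$ be the set of roots of witnesses with at most $b$ leaves, and let $\Pre^*_\cC(T)$ be the union of these sets. For non-alternating $\cC$ we have $\Pre^*_\cC(T)=\Pre^{\le1}_\cC(T)$.

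\subsection{Regularity of Collapsible Stacks}

A \emph{stack automaton}~\cite{BCHS17} has disjoint finite sets of states $Q_1,\dots,Q_n$, and some states are final. A state in $Q_k$ accepts the empty order-$k$ stack exactly when it is final. Other stacks are read by two kinds of transition.
\begin{itemize}
\item For $k\ge2$, a transition $q\xrightarrow{q'}S$ has $q\in Q_k$, $q'\in Q_{k-1}$ and $S\subseteq Q_k$. It requires $q'$ to accept the first element of the stack, and all of $S$ to accept the rest. Each $q'$ labels at most one transition.
\item A transition $q\xrightarrow{a,S_0}S$ has $q\in Q_1$, $S\subseteq Q_1$ and $S_0\subseteq Q_j$ for some $j\ge2$. It requires the top character to be $a$, all of $S_0$ to accept the destination of its link, and all of $S$ to accept the rest.
\end{itemize}
Given states $t_p\in Q_n$ for $p\in\cP$, the automaton \emph{recognises} the configurations $\conf pw$ such that $t_p$ accepts $w$. We will compute with the following equivalent form.

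\begin{defi}[Term Automata]
A \emph{term automaton} has disjoint finite sets of states $Q_1,\dots,Q_n$ and transitions
\[
 q\to h(S_0;S_1,\dots,S_k).
\]
Here $q\in Q_k$, $h$ is a head of order-$k$ stacks, $S_i\subseteq Q_i$ for $i\ge1$, and $S_0\subseteq Q_j$ for some $j$. Sets in absent slots are empty.

A \emph{run} is a finite tree whose nodes are labelled by pairs $(q,u)$ of a state and a stack of the same order. For each node $(q,h(u_0;u_1,\dots,u_k))$ there must be a transition as above such that the node has exactly one child $(s,u_i)$ for each slot $i$ and each $s\in S_i$. We say that this child is in slot $i$.
\end{defi}

We write $u\in\cL(q)$ if some run has root $(q,u)$, and $u\in\cL(S)$ if $u\in\cL(s)$ for all $s\in S$. Membership is decided bottom-up in polynomial time, also for stacks given with pointers.

\begin{lem}\label{lem:automata}
\begin{enumerate}
\item A stack automaton can be converted in linear time to a term automaton with the same states and languages.
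\item A term automaton with no order-$1$ state in any slot $0$ can be converted in linear time to a stack automaton that has additional states and preserves the languages of the given ones.
\item From a term automaton with set of states $Q$ we can compute, in time $|\Sigma|\cdot2^{O(|Q|)}$, one with states $\bar q$ for $q\in Q$ and $\top_1,\dots,\top_n$, such that $\cL(\bar q)$ is the complement of $\cL(q)$ among the stacks of its order.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Each chain $q_k\xrightarrow{q_{k-1}}S_k,\ \dots,\ q_2\xrightarrow{q_1}S_2,\ q_1\xrightarrow{a,S_0}S_1$ gives $q_k\to a(S_0;S_1,\dots,S_k)$. A chain that stops at a final state $q_j$ gives $q_k\to\varepsilon_j(S_{j+1},\dots,S_k)$. Since labels are used only once, a chain is determined by its length and its last item.

(2) Replace each transition by such a chain, with fresh intermediate states.

(3) Let $\top_j$ accept all order-$j$ stacks. Add $\bar q\to a(\bar S_0\cup\{\top_j\};\bar S_1,\dots,\bar S_k)$ whenever $S_0\subseteq Q_j$ and every transition $q\to a(U_0;U_1,\dots,U_k)$ with $U_0\subseteq Q_j$ satisfies $U_i\cap S_i\ne\emptyset$ for some $i$. Treat the heads $\varepsilon_j$ in the same way, without slot $0$. The claim follows by induction on the stack.
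\end{proof}

\section{Saturation Algorithm}\label{sec:sat}

Our main result is the following. It assumes nothing about the target automaton.

\begin{thm}\label{thm:main}
Let $n\ge2$ and $b\ge1$. Let $\cC=(\cP,\Sigma,\cR)$ be an alternating order-$n$ CPDS, and let $T$ be recognised by a stack automaton with $m$ states. A stack automaton recognising $\Pre^{\le b}_\cC(T)$ can be constructed in time
\[
 (|\Sigma|+|\cR|)\cdot\exp_{n-1}\bigl(\poly(|\cP|+m+b)\bigr).
\]
In particular, if $\cC$ is non-alternating, then a stack automaton recognising $\Pre^*_\cC(T)$ can be constructed in $(n-1)$-fold exponential time.
\end{thm}

The restriction $n\ge2$ is needed. An order-$1$ system can push an arbitrary word, so deciding whether it reaches $T$ includes the non-emptiness of an intersection of finite automata. That problem is PSPACE-hard~\cite{K77}.

The algorithm works in \emph{stages}. One stage suffices for a non-alternating system. We define stages in enough generality to iterate them, and prove the theorem in Section~\ref{sec:proofmain}.

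\subsection{Notation and Conventions}

\paragraph{Admissible Sets.}
Some states of order $n-1$ will be called \emph{heavy}. The automaton from which the first stage starts has none. We fix two parameters $K,L\in\{1,2,\dots,\infty\}$ for all stages. A set of states is \emph{admissible} if its elements all have the same order, it contains at most $K$ heavy states, and it contains at most $L$ states of order $n$. A transition is admissible if all its sets are. For a non-alternating system, the reader may take $K=1$ and $L=\infty$.

\paragraph{Transitions from Sets.}
For $S\subseteq Q_k$ we write $S\Rightarrow h(U_0;U_1,\dots,U_k)$ if one can choose a transition $s\to h(U^s_0;U^s_1,\dots,U^s_k)$ for each $s\in S$ so that $U_i=\bigcup_{s\in S}U_i^s$ for all $i$. In particular, $\emptyset\Rightarrow h(\emptyset;\emptyset,\dots,\emptyset)$ for each head $h$ of order-$k$ stacks.

\paragraph{The Input of a Stage.}
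A stage is given
\begin{itemize}
\item a term automaton, whose states we call \emph{old};
\item a CPDS $\cC$ in which every rule of the second kind has the form $p\to\{p'\}$;
\item for each control state $p$, a family $\cT_p$ of sets of old order-$n$ states.
\end{itemize}
Its target is $T=\{\conf pw\mid w\in\cL(S)\text{ for some }S\in\cT_p\}$.

\paragraph{New States.}
For $k=n,n-1,\dots,1$ in turn, the stage creates the \emph{new} order-$k$ states
\[
 [p\mid S_{k+1},\dots,S_n],
\]
where $p$ is a control state and each $S_i$ is an admissible set of order-$i$ states, old or new. For $k=n$ we write $[p]$. Such a state is meant to accept those $u$ for which $\conf p{u\cdot(w_{k+1},\dots,w_n)}$ reaches $T$ whenever each $w_i$ is accepted from $S_i$.

The new state $[p\mid S_n]$ of order $n-1$ is \emph{heavy} if $|S_n|\ge2$. Old heavy states remain heavy.

\subsection{The Saturation Function}

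\begin{defi}[The Saturation Function]\label{def:sat}
The saturation function adds each of the following transitions, provided that it is admissible.
\begin{itemize}
\item[(T)] If $S\in\cT_p$ and $S\Rightarrow h(S_0;S_1,\dots,S_n)$, add $[p]\to h(S_0;S_1,\dots,S_n)$.
\item[(P)] If $[p]\to h(S_0;S_1,\dots,S_n)$, $k<n$, and $h$ is a head of order-$k$ stacks, add
\[
 [p\mid S_{k+1},\dots,S_n]\to h(S_0;S_1,\dots,S_k).
\]
\item[(U)] If $p\to\{p'\}$ is a rule and $[p']\to h(S_0;S_1,\dots,S_n)$, add $[p]\to h(S_0;S_1,\dots,S_n)$.
\end{itemize}
In addition, for each rule $(p,a,o,p')$:
\begin{enumerate}
\item when $o=\pop_k$, for each new state $q=[p'\mid S_{k+1},\dots,S_n]$, add
\[
 [p]\to a(\emptyset;\emptyset,\dots,\emptyset,\{q\},S_{k+1},\dots,S_n);
\]
\item when $o=\push_k$, if $[p']\to a(S_0;S_1,\dots,S_n)$ and $S_k\Rightarrow a(U_0;U_1,\dots,U_k)$, add
\[
 [p]\to a(S_0\cup U_0;\,S_1\cup U_1,\dots,S_{k-1}\cup U_{k-1},\,U_k,\,S_{k+1},\dots,S_n);
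\]
\item when $o=\col_k$, for each new state $q=[p'\mid S_{k+1},\dots,S_n]$, add
\[
 [p]\to a(\{q\};\emptyset,\dots,\emptyset,S_{k+1},\dots,S_n);
\]
\item when $o=\push^k_c$, if $[p']\to c(S_0;S_1,\dots,S_n)$ with $S_0\subseteq Q_k$, and $S_1\Rightarrow a(U_0;U_1)$, add
\[
 [p]\to a(U_0;\,U_1,S_2,\dots,S_{k-1},\,S_k\cup S_0,\,S_{k+1},\dots,S_n);
\]
\item when $o=\rew_c$, if $[p']\to c(S_0;S_1,\dots,S_n)$, add $[p]\to a(S_0;S_1,\dots,S_n)$.
\end{enumerate}
\end{defi}

The stage applies this function until nothing changes. It adds no transition from an old state. Hence old states keep their languages, and all descendants of an old node in a run are old.

\subsection{An Example of Saturation}

Let $n=2$ and $S=\{s_1,\dots,s_m\}$ with $m\ge2$. Suppose that $\cT_{p_2}=\{\{t\}\}$, and that the old transitions include $t\to c(\emptyset;\emptyset,S)$ and $s_i\to a(\emptyset;\emptyset,\{s_i\})$ for all $i$. Consider the rules $(p_0,a,\push_2,p_1)$ and $(p_1,a,\pop_1,p_2)$. Steps (T), (P), (1) and (2) add, in turn,
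\begin{align*}
 [p_2]&\to c(\emptyset;\emptyset,S), & [p_2\mid S]&\to c(\emptyset;\emptyset),\\
 [p_1]&\to a(\emptyset;\{[p_2\mid S]\},S), & [p_0]&\to a(\emptyset;\{[p_2\mid S]\},S).
\end{align*}
The restricted algorithm of~\cite{BCHS17} adds no transition with $|S|>1$ at order $n$. We keep such transitions, and so we have exponentially many heavy states like $[p_2\mid S]$. Arbitrary sets of these states would cost a second exponential.

To see why such sets are not needed, consider the $\push_2$ step. It merges the requirements on the two copies of the top stack. If the system later returns to the lower copy, in control state $p$ say, then the upper copy needs only the promise $\{[p]\}$, which is not heavy. If the system never returns, then the lower copy is read only by old states. In neither case do two heavy states meet. The next section turns this observation into an invariant that also covers links and higher orders.

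\section{Correctness and Complexity}\label{sec:correct}

A node of a run is called heavy, old, new or of order $k$ according to its state. Two nodes are \emph{comparable} if they lie on a common branch. An \emph{antichain} is a set of pairwise incomparable nodes.

\begin{defi}[Thin Runs]
A run is \emph{$(\kappa,\lambda)$-thin} if each antichain contains at most $\kappa$ heavy nodes and at most $\lambda$ nodes of order $n$. A state is $(\kappa,\lambda)$-thin if it has such a run on every stack that it accepts.
\end{defi}

Every state of the starting automaton is $(0,\infty)$-thin. One stage increases $\kappa$ by at most one.

\begin{thm}\label{thm:stage}
Let $\kappa+1\le K$ and $1\le\lambda\le L$. Suppose that, for each $p$ and each $S\in\cT_p$, the states $s\in S$ are $(\kappa_s,\lambda_s)$-thin with $\sum_s\kappa_s\le\kappa$ and $\sum_s\lambda_s\le\lambda$. Then, after the stage,
\[
 w\in\cL([p])\iff\conf pw\in\Pre^*_\cC(T),
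\]
and each state $[p]$ is $(\kappa+1,\lambda)$-thin.
\end{thm}

This follows from Lemmas~\ref{lem:complete} and~\ref{lem:sound} below. We first bound the cost. Call an automaton \emph{$M$-bounded} if $|Q_n|\le M$ and $|Q_k|\le\exp_{n-1-k}(M)$ for all $k<n$. Any automaton with at most $M$ states is $M$-bounded.

\begin{prop}\label{prop:cost}
Consider a sequence of stages that starts from an $M$-bounded automaton and ends with at most $M$ states of order $n$, where $K\le M$. Each stage, with rule set $\cR$, takes time $(|\Sigma|+|\cR|)\cdot\exp_{n-1}(\poly(M))$. If $L$ is a constant, then the final automaton is $\poly(M)$-bounded.
\end{prop}
\begin{proof}
Let $\alpha_k$ be the number of admissible sets of order $k$ in the final automaton. Clearly $\alpha_n\le2^M$.

A state of order $n-1$ created by a stage is determined by a state $[p]$ of that stage and a set of order-$n$ states. Hence at most $M+M(M+1)$ states of order $n-1$ are not heavy, and at most $M2^M$ are heavy. An admissible set of order $n-1$ therefore has $\poly(M)$ elements, and
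\[
 \alpha_{n-1}\le2^{M+M(M+1)}\,(M2^M+1)^K\le2^{\poly(M)}.
\]
This is where the exponential is saved. For $k\le n-2$ we have
\[
 |Q_k|\le\exp_{n-1-k}(M)+M\alpha_{k+1}\cdots\alpha_n,\qquad\alpha_k=2^{|Q_k|}.
\]
By downward induction, $|Q_k|\le\exp_{n-1-k}(\poly(M))$ and $\alpha_k\le\exp_{n-k}(\poly(M))$ for these $k$. If $L$ is constant, then also $|Q_{n-1}|\le M+M(M+1)^L$, which proves the last claim.

It follows that there is $E=\exp_{n-2}(\poly(M))$, with $E\ge M$, such that every admissible set has at most $E$ elements and every head has at most $2^E$ admissible transitions. Regard admissible transitions as propositional variables. Each instance of a step in Definition~\ref{def:sat} is then a Horn clause with at most $E+1$ premises. Inadmissible old transitions can be ignored, because subsets of admissible sets are admissible.

Steps (T), (P) and (U) have $2^{O(E^2)}$ instances per head. Steps (1)--(5) have $2^{O(E^2)}$ instances per rule. The least model of a Horn formula can be computed in linear time~\cite{DG84}, and $2^{O(E^2)}\le\exp_{n-1}(\poly(M))$.
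\end{proof}

\subsection{Completeness}

\begin{lem}[Completeness]\label{lem:complete}
Under the hypotheses of Theorem~\ref{thm:stage}, if $\conf pw\in\Pre^*_\cC(T)$, then there is a $(\kappa+1,\lambda)$-thin run with root $([p],w)$.
\end{lem}
\begin{proof}
Call a labelled tree \emph{good} if it has the following properties.
\begin{itemize}
\item[(G1)] Each antichain of old nodes contains at most $\kappa$ heavy nodes and at most $\lambda$ nodes of order $n$.
\item[(G2)] Each new node of order $n$ is comparable with every node of order $n$.
\item[(G3)] Any two new heavy nodes are comparable.
\end{itemize}
A good tree is $(\kappa+1,\lambda)$-thin. Indeed, an antichain has at most one new heavy node, by (G3). By (G2), its order-$n$ nodes are all old if there are at least two of them.

The children of a node form an antichain, and the children in one slot carry the same stack and so have the same order. Hence \emph{the transition at the root of a good tree is admissible}. In each case below we build a good tree whose root transition is an instance of Definition~\ref{def:sat}. This transition has then been added, and the tree is a run.

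We use induction on the length of a path from $\conf pw$ to $T$. When we give a node two children with the same state in the same slot, we delete one of them with its subtree. This does not harm goodness.

In the base case, $w\in\cL(S)$ for some $S\in\cT_p$. Take a $(\kappa_s,\lambda_s)$-thin run on $w$ from each $s\in S$, and merge their roots into one node $([p],w)$. Its transition is an instance of (T). Property (G1) follows by summing over $s$. Properties (G2) and (G3) hold because the root is the only new node.

Now let the path begin with a move to $\conf{p'}{w'}$. Let $\rho'$ be a good run with root $([p'],w')$, and let $S_0,\dots,S_n$ be the sets in its root transition. We build a tree $\rho$ with a fresh root $([p],w)$. In every case, the ancestor relation between the nodes that survive from $\rho'$ is unchanged. Thus (G1) is inherited, and (G2) and (G3) need only be checked for fresh nodes. The fresh root is comparable with every node.

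\emph{The rule is $p\to\{p'\}$, or its operation is $\rew_c$.} Replace the root of $\rho'$ by the fresh root. This is an instance of (U) or (5).

\emph{The operation is $\push_k$.} The slot-$k$ children of the root of $\rho'$ all carry $a(w_0;w_1,\dots,w_k)$. Their transitions give $S_k\Rightarrow a(U_0;U_1,\dots,U_k)$. Remove these nodes and the root. Attach every node that has lost its parent to the fresh root, in the slot that it had before. A node in slot $i$ then carries $w_i$, and we have an instance of (2).

\emph{The operation is $\push^k_c$.} The slot-$0$ children of the root of $\rho'$ carry $w_k$, so $S_0\subseteq Q_k$. The slot-$1$ children carry $a(w_0;w_1)$, and their transitions give $S_1\Rightarrow a(U_0;U_1)$. Remove the root and its slot-$1$ children. Attach the former slot-$0$ children of the root to the fresh root in slot $k$. Attach the other nodes that have lost their parent in their previous slots. This is an instance of (4).

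In these three cases the root is the only fresh node, so $\rho$ is good.

\emph{The operation is $\pop_k$ or $\col_k$.} We have $w'=u\cdot(w_{k+1},\dots,w_n)$, where $u=w_k$ or $u=w_0$ respectively. Remove the root of $\rho'$, and create a second fresh node
\[
 y=([p'\mid S_{k+1},\dots,S_n],\,u).
\]
It adopts the former children of the root in slots $0,\dots,k$. Its transition exists by (P) if $k<n$, and is the former root transition if $k=n$. The fresh root adopts the former children in slots $k+1,\dots,n$. It also adopts $y$, in slot $k$ for a pop and in slot $0$ for a collapse. This is an instance of (1) or (3).

It remains to check (G2) and (G3) for $y$. If $y$ has order $n$, then it is the only child of the root, so it is comparable with every node. If $y$ is heavy, then $k=n-1$ and $|S_n|\ge2$. In $\rho'$, the slot-$n$ children of the root are then at least two incomparable nodes of order $n$. By (G2) they are all old, and so are their descendants. Hence every new node of $\rho$, other than the root, lies in the subtree of $y$. This proves (G3).
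\end{proof}

\subsection{Soundness}

\begin{lem}[Soundness]\label{lem:sound}
If $w\in\cL([p])$, then $\conf pw\in\Pre^*_\cC(T)$.
\end{lem}
\begin{proof}
We give each state a meaning, by downward induction on its order. For an old state, let $\sem q=\cL(q)$. Write $u\in\sem S$ if $u\in\sem s$ for all $s\in S$. Let $\sem{[p\mid S_{k+1},\dots,S_n]}$ be the set of order-$k$ stacks $u$ such that
\[
 \conf p{u\cdot(w_{k+1},\dots,w_n)}\in\Pre^*_\cC(T)\quad\text{for all order-$i$ stacks }w_i\in\sem{S_i}\quad(k<i\le n).
\]
Call $q\to h(S_0;S_1,\dots,S_k)$ \emph{sound} if $h(w_0;w_1,\dots,w_k)\in\sem q$ whenever $w_i\in\sem{S_i}$ for all slots $i$ that are present. A transition from a set, when built from sound transitions, has the same property with $\sem S$ in place of $\sem q$.

Old transitions are sound, and we check that each step preserves soundness. For (T), (P) and (U) this is immediate from the definitions. For (1)--(5), let $w=a(w_0;w_1,\dots,w_n)$, where each $w_i$ lies in the meaning of the $i$th set of the added transition. It suffices to show that $o(w)\in\sem{[p']}$.
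\begin{itemize}
\item In (1), we have $w_k\in\sem q$ and $w_i\in\sem{S_i}$ for $i>k$. The claim is the definition of $\sem q$.
\item In (3), the same holds for $w_0$. This stack has order $k$, so the collapse is defined.
\item In (2), we have $w_i\in\sem{U_i}$ for $i\le k$, so $a(w_0;w_1,\dots,w_k)\in\sem{S_k}$. Also $w_i\in\sem{S_i}$ for $i\ne k$. Now use the soundness of the transition from $[p']$.
\item In (4), we have $a(w_0;w_1)\in\sem{S_1}$, $w_k\in\sem{S_0}$, and $w_i\in\sem{S_i}$ for $i\ge2$. Again use the transition from $[p']$.
\item In (5), the transition from $[p']$ applies directly.
\end{itemize}
All transitions are therefore sound, and induction on runs gives $\cL(q)\subseteq\sem q$ for every state $q$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proofmain}

Convert the target to a term automaton, with states $t_p$ for $p\in\cP$. Set $K=2b-1$ and $L=\infty$. Let $\cC'$ be $\cC$ without the rules $p\to P$ with $|P|\ne1$.

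We run $b$ stages with $\cC'$, and write $[p]_i$ for the order-$n$ states of stage $i$. In stage $i$, the family $\cT_p$ consists of $\{t_p\}$ and of the sets
\[
 \{[p_1]_{b_1},\dots,[p_r]_{b_r}\},
\]
for each rule $p\to\{p_1,\dots,p_r\}$ with $r\ne1$ and all $b_1,\dots,b_r\ge1$ with sum at most $i$. Each $b_j$ is less than $i$, so these states are old.

We claim that the states $[p]_i$ recognise $\Pre_\cC^{\le i}(T)$ and are $(2i-1,\infty)$-thin. Assume this for the earlier stages. Follow a witness from its root to the first node that does not have exactly one child. This shows that $\Pre_\cC^{\le i}(T)$ is exactly the set of configurations from which $\cC'$ reaches the target of stage $i$. For $r\ge2$ we have $\sum_j(2b_j-1)\le2i-2$, and the remaining sets in $\cT_p$ contribute $0$. Theorem~\ref{thm:stage} with $\kappa=2i-2$ now proves the claim.

There are at most $m+b|\cP|$ states of order $n$, so Proposition~\ref{prop:cost} gives the running time. No step puts an order-$1$ state in slot $0$. Hence Lemma~\ref{lem:automata}(2) turns the result into a stack automaton. \qed

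\section{Nested Reachability}\label{sec:ef}

From now on, systems are non-alternating. Formulas of EF are given by
\[
 \varphi::=\alpha\mid\neg\varphi\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid\EX\varphi\mid\EF\varphi .
\]
An atom $\alpha$ is either a set of control states (a \emph{control atom}) or a set of configurations given by a stack automaton (a \emph{regular atom}). A configuration satisfies $\EX\varphi$ if some successor satisfies $\varphi$, and $\EF\varphi$ if some reachable configuration does. We abbreviate $\neg\EF\neg\varphi$ by $\AG\varphi$, cancelling double negations. The model checking problem asks whether a given configuration satisfies a formula.

Formulas of \emph{level $1$} are built from atoms and negated atoms using $\wedge$, $\vee$, $\mathrm{EX}$ and $\mathrm{EF}$. Formulas of \emph{level $i+1$} are built by the same connectives from formulas of level $i$ and their negations.

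\begin{thm}\label{thm:ef}
Let $n\ge2$. Model checking over order-$n$ CPDS is
\begin{enumerate}
\item $(n-1)$-EXPTIME-complete for formulas of level $1$ with regular atoms;
\item in $(n-1)$-EXPTIME for each fixed formula of level $2$ with control atoms;
\item $n$-EXPTIME-complete for the whole logic.
\end{enumerate}
The hardness in (3) holds without collapse in each of the following settings.
\begin{itemize}
\item[(a)] The system and the formula $\EF(\st{done}\wedge\AG\neg\alpha)$ are fixed. The input is the regular atom $\alpha$.
\item[(b)] The system is fixed. The input is a formula of level $2$ with control atoms.
\item[(c)] The formula $\EF(\st{done}\wedge\AG(\st{claim}\Rightarrow\EF\st{diff}))$, of level $3$ with control atoms, is fixed. The input is the system.
\end{itemize}
\end{thm}

Hardness in (1) already holds for reaching a control state~\cite{E91}. The remaining lower bounds are proved in Section~\ref{sec:lower}.

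\begin{proof}[Proof of the upper bounds]
In each case we build a term automaton for the formula and test membership. Let $|\psi|$ be the number of nodes in the syntax tree of $\psi$.

(1) Start from the disjoint union of term automata for the regular atoms and their complements (Lemma~\ref{lem:automata}). It has polynomially many states. Set $K=|\varphi|$ and $L=\infty$. We obtain states $q_{\psi,p}$ recognising each remaining subformula $\psi$ by one stage, as follows.
\begin{itemize}
\item For a control atom or its negation, use no rules. Let $\cT_p=\{\emptyset\}$ if $p$ satisfies $\psi$, and $\cT_p=\emptyset$ otherwise.
\item For $\psi_1\wedge\psi_2$, use no rules and $\cT_p=\{\{q_{\psi_1,p},q_{\psi_2,p}\}\}$.
\item For $\psi_1\vee\psi_2$, use no rules and $\cT_p=\{\{q_{\psi_1,p}\},\{q_{\psi_2,p}\}\}$.
\item For $\EF\psi_1$, use the given system and $\cT_p=\{\{q_{\psi_1,p}\}\}$.
\item For $\EX\psi_1$, add a copy $\hat p$ of each control state, and replace each rule $(p,a,o,p')$ by $(p,a,o,\hat p')$. Let $\cT_p=\emptyset$ and $\cT_{\hat p}=\{\{q_{\psi_1,p}\}\}$.
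\end{itemize}
By induction and Theorem~\ref{thm:stage}, each $q_{\psi,p}$ is correct and $(|\psi|,\infty)$-thin. The stages add at most $2|\cP||\varphi|$ states of order $n$, so Proposition~\ref{prop:cost} gives the bound. Note that the argument only needs the starting automaton to be $M$-bounded for a polynomial $M$.

(2) The formula is built by the level-$1$ connectives from formulas $\psi$ of level $1$ and their negations. For each negated $\psi$, run the construction above from the empty automaton, with $K=L=|\psi|$. There are no regular atoms, so Theorem~\ref{thm:stage} shows inductively that $q_{\chi,p}$ is correct and $(|\chi|,|\chi|)$-thin for each subformula $\chi$ of $\psi$.

Since $L$ is constant, the result is $M$-bounded for a polynomial $M$. In particular, it has $\exp_{n-2}(\poly)$ states. By Lemma~\ref{lem:automata}(3), its complement can be computed in $(n-1)$-fold exponential time, and it is again polynomially bounded. Take the disjoint union of these complements, with no state marked heavy, as the starting automaton in (1).

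(3) Set $K=L=\infty$, so that the hypotheses of Theorem~\ref{thm:stage} always hold. Build a separate automaton for each subformula, taking disjoint unions at binary connectives and complements at negations. Let $N_k$ be the final number of order-$k$ states. A complementation adds one state of order $k$, and a stage adds at most $2|\cP|\cdot2^{N_{k+1}+\dots+N_n}$. Hence $N_k\le\exp_{n-k}(\poly)$. By Lemma~\ref{lem:automata} and the Horn clause argument of Proposition~\ref{prop:cost}, each step takes time $\exp_n(\poly)$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

We simulate an alternating machine by a depth-first traversal of its computation tree. The current branch is kept in an order-$(n-1)$ stack. The system cannot copy an exponentially long tape, so it guesses each new tape. Since EF cannot impose a test at every step of a path, the system uses $\push_n$ to save a snapshot after each guess. All the guesses are then checked at the end, including those that the traversal has long since popped.

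Several ingredients are standard: traversing a computation tree with a stack~\cite{E91}, checking a guessed stack afterwards~\cite{BEM97}, and addressing cells by binary counters~\cite{CW07}. We use the following result. It is due to Chandra, Kozen and Stockmeyer for $k=0$, and to Engelfriet for $k\ge1$.

\begin{thm}[\cite{CKS81,E91}]\label{thm:engelfriet}
Let $k\ge0$ and $s(\ell)\ge\ell$. Every language in $\mathrm{DTIME}(\exp_{k+1}(s(\ell)))$ is accepted by an alternating Turing machine with work space $O(s(\ell))$ and an auxiliary order-$k$ pushdown store without collapse. For $k=0$ there is no store.
\end{thm}

Engelfriet's stores carry a label at every level. These labels can be kept in the top characters of ordinary stacks.

Fix an $n$-EXPTIME-complete language. By the theorem, it is accepted by a machine $\cM$ with a store of order $n-2$ that uses at most $2^m>|x|$ cells on input $x$, where $m$ is polynomial in $|x|$. We make the usual normalisations.
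\begin{itemize}
\item There is one tape, initially holding $x$ followed by blanks. The store initially holds one character.
\item States are existential, universal or accepting. Each non-accepting state has exactly two moves, numbered $1$ and $2$, for each scanned symbol and top store character.
\item Thanks to bottom markers, each store operation that is attempted is defined and leaves a top character.
\end{itemize}
The machine accepts if it has a finite accepting computation tree. A \emph{tape word} lists the tape symbols, with the state attached to the scanned one.

\subsection{Generating a Computation}

A \emph{record} is a word, read from the top of the stack, of the form
\[
 H\ (X_0,Y_0)\,\beta_0\ (X_1,Y_1)\,\beta_1\ \cdots\ (X_r,Y_r)\,\beta_r\ \$ .
\]
The \emph{header} $H$ holds a state $q$ of $\cM$, a counter $e\in\{0,1,2\}$, and a flag that marks the root. Each \emph{cell} $(X_i,Y_i)$ is a single character, made of two letters of tape words. Each \emph{address} $\beta_i$ is a string of bits. The words $X=X_0\cdots X_r$ and $Y=Y_0\cdots Y_r$ are meant to be the tapes before and after a move. Record characters are distinct from store characters. Characters are pushed by $\push^2_c$, and their links are never used.

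If $n\ge3$, a \emph{frame} is a store with a record pushed on top, and a \emph{branch} is an order-$(n-1)$ stack of frames. If $n=2$, a frame is just a record, and a branch is an order-$1$ stack of records above a bottom character. The macro \emph{back} removes what is left of the top frame. It is $\pop_{n-1}$ if $n\ge3$. If $n=2$, it pops characters up to and including the next $\$$.

The system starts with one character on its stack, namely the initial store character or the bottom character. It pushes a root record whose header has the initial state and $e=0$. In this record, $Y$ is any tape word that has the initial state on its first letter and no non-blank symbol after a blank. The system then performs $\push_n$ and enters the following loop, where $q$ and $e$ are read from the top header.
\begin{enumerate}
\item The top frame is \emph{finished} if $q$ is accepting, or $q$ is existential and $e=1$, or $q$ is universal and $e=2$. At a finished root, enter the control state $\st{done}$. At any other finished frame, perform \emph{back} and repeat.
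\item Otherwise, increase $e$ and choose a move number. If $q$ is universal, this number must be the new value of $e$. Guess the scanned symbol $\sigma$. Then do the following and repeat.
\begin{itemize}
\item If $n\ge3$, perform $\push_{n-1}$, pop the record, and read the top store character. This determines the move. Apply its store operation.
\item Push a non-root record whose header has the state entered by the move and $e=0$. Its word $X$ is any tape word that scans $\sigma$ in state $q$, and $Y$ is the result of the move on $X$.
\item Perform $\push_n$.
\end{itemize}
\end{enumerate}
The number of cells and the addresses are chosen freely. The constraints on $X$ and $Y$ are regular, so the control states can enforce them. The system does not depend on $x$.

The branches below the top one are the \emph{snapshots}, and they never change during the loop. Each frame that is created is the top frame of one snapshot. Unless it is the root, its parent lies directly below it in that snapshot.

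A record is \emph{correct} if $r=2^m-1$, each $\beta_i$ is the $m$-bit representation of $i$ with the least significant bit first, and, in a root record, $Y$ is the initial tape word for $x$. A reachable $\st{done}$ configuration is \emph{honest} if, in each snapshot, the top record is correct and, unless it is the root, its $X$ equals the $Y$ of its parent.

\begin{lem}\label{lem:honest}
The machine $\cM$ accepts $x$ if and only if an honest configuration is reachable.
\end{lem}
\begin{proof}
Given a finite accepting computation tree, the system can traverse it and write the true tapes and addresses. It then reaches an honest configuration.

Conversely, take a path to an honest configuration. Associate with each frame the configuration of $\cM$ given by its word $Y$ and its store. The root holds the initial configuration. The word $X$ of any other frame is its parent's tape, so the guess of $\sigma$ was right and the frame holds the parent's successor under the chosen move.

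A frame returns to the top only after the child just created has been found finished. By induction on the time at which frames are found finished, each finished frame therefore holds a configuration from which $\cM$ accepts. This applies to the root.
\end{proof}

\subsection{Checking a Computation}

From $\st{done}$, the system performs $\pop_n$ one or more times to select a snapshot. It then pops zero or more characters inside the top record, stopping at the header or at a cell. Now it has two options.
\begin{itemize}
\item It may enter the control state $\st{loc}$.
\item If the record is not the root and a cell $(X_i,Y_i)$ is on top, it may perform $\push_n$ and \emph{back}. It then pops inside the parent's record to a cell $(X'_j,Y'_j)$ with $Y'_j\ne X_i$, performs $\push_n$ again, and enters the control state $\st{cmp}$.
\end{itemize}
In state $\st{cmp}$, the second and third branches begin with the two selected cells, each followed by its address. The first branch is a spare copy. As in~\cite{BCHS18}, it lets a stack automaton start several threads before it reads the data.

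By the $j$th character of a branch we mean the $j$th character of its topmost order-$1$ stack. A \emph{pattern} is a conjunction of conditions of the form ``the $j$th character of the top branch belongs to $Z$''. Each of the following defects is described by polynomially many patterns of polynomial size, matched at a header or a cell.
\begin{enumerate}
\item Among the $m$ characters after a cell there is one that is not a bit, or the $(m+1)$th is a bit.
\item The first address contains a $1$, or an address containing a $0$ is followed by $\$$, or the address $1^m$ is followed by a cell.
\item Two consecutive addresses $d_1\cdots d_m$ and $d'_1\cdots d'_m$ violate the increment at some position $j$. That is, either $d_1=\dots=d_{j-1}=1$ and $d'_j=d_j$, or $d_i=0$ for some $i<j$ and $d'_j\ne d_j$.
\item In a root record, one of $Y_0,\dots,Y_{|x|}$ differs from the initial tape word.
\end{enumerate}
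The patterns for (2)--(4) locate characters on the assumption that all addresses have length $m$. If this assumption fails, a pattern for (1) matches. Thus a generated record is incorrect exactly when some pattern matches at its header or at one of its cells.

Let $F$ be the set of configurations of the following two kinds:
\begin{itemize}
\item the control state is $\st{loc}$ and some pattern matches;
\item the control state is $\st{cmp}$ and, for each $j\in\{2,\dots,m+1\}$, the $j$th characters of the second and third branches are the same bit.
\end{itemize}

\begin{lem}\label{lem:fault}
A reachable $\st{done}$ configuration is honest if and only if it cannot reach $F$.
\end{lem}
\begin{proof}
A configuration of the first kind is reachable exactly when the top record of some snapshot is incorrect. Suppose that all these records are correct. Then so are their parents, since each parent differs only in its counter from the top record of an earlier snapshot. Equal addresses now mean equal positions. Hence a configuration of the second kind is reachable exactly when the $X$ of some record differs from the $Y$ of its parent.
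\end{proof}

\begin{proof}[Proof of the hardness in Theorem~\ref{thm:ef}(3)]
By Lemmas~\ref{lem:honest} and~\ref{lem:fault}, $\cM$ accepts $x$ exactly when the initial configuration satisfies
\[
 \EF(\st{done}\wedge\neg\EF F).
\]
Only $F$ depends on $x$. We express it in three ways, each computable in polynomial time.

(a) A stack automaton of polynomial size recognises $F$. For $\st{loc}$, it guesses a pattern and checks it. For $\st{cmp}$, it reads the spare branch and moves to the set $\{e_2,\dots,e_{m+1}\}$. For each bit $d$, the state $e_j$ has a transition to $\{f_{j,d}\}$, and $f_{j,d}$ has a transition to $\emptyset$. Each of these two transitions has its own label, which checks that the $j$th character of the branch is $d$.

(b) We add a fixed set of control states that let a formula read the stack. From $\st{loc}$ and from $\st{cmp}$, for each $i\in\{1,2,3\}$, a path of exactly $i$ moves through fresh states removes $i-1$ branches and enters $\st{read}_i$. In $\st{read}_i$ the system may perform $\pop_1$ and stay there. If the top character is $a$, it may instead enter a state $\st{see}_{i,a}$, which has no rules.

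At $\st{loc}$ or $\st{cmp}$, the formula $\mathrm{EX}^{i+j}\,\st{see}_{i,a}$ then says that the $j$th character of the $i$th branch is $a$. The set $F$ is a positive Boolean combination, of polynomial size, of these formulas and the atoms $\st{loc}$ and $\st{cmp}$. So $F$ is defined at level $1$, and the whole formula has level $2$.

(c) We add control states that depend on $x$. From $\st{loc}$, the system may check any one pattern using $\pop_1$, and on success enter a state $\st{bad}$, which has no rules. From $\st{cmp}$, it may choose $j\in\{2,\dots,m+1\}$ and read the $j$th characters of the second and third branches, using $\pop_n$ and $\pop_1$. It enters $\st{diff}$ if they differ. Let $\st{claim}=\{\st{bad},\st{cmp}\}$.

Consider a reachable $\st{done}$ configuration. If some record is incorrect, then $\st{bad}$ is reachable, and it violates $\st{claim}\Rightarrow\EF\st{diff}$. If all records are correct, then $\st{bad}$ is unreachable, and a reachable $\st{cmp}$ configuration lies in $F$ exactly when it cannot reach $\st{diff}$. Hence honesty is equivalent to $\AG(\st{claim}\Rightarrow\EF\st{diff})$.
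\end{proof}

\subsection{Optimality of Saturation}

The same system shows that the target alone can force the height of the tower in Theorem~\ref{thm:main}.

\begin{prop}\label{prop:optimal}
For each $n\ge2$ there are a fixed non-alternating order-$n$ system $\cC$ without collapse and a fixed configuration for which the following problem is $(n-1)$-EXPTIME-hard: given a stack automaton recognising $T$, decide whether the configuration belongs to $\Pre^*_\cC(T)$.
\end{prop}
\begin{proof}
By Theorem~\ref{thm:engelfriet}, some $(n-1)$-EXPTIME-complete language is accepted by a machine with a store of order $n-2$ that uses only $m>|x|$ cells, where $m$ is polynomial in $|x|$. Use the generating system for this machine. Now call a record correct if it has $m$ cells and empty addresses and, when it is the root, its $Y$ is the initial tape word. Lemma~\ref{lem:honest} holds with the same proof.

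Honesty imposes $m+1$ conditions on each snapshot. Condition $0$ says that the top record is correct. Condition $j\ge1$ says that this record is the root, or that the $j$th letter of its $X$ is the $j$th letter of its parent's $Y$. Each condition can be checked from an order-$(n-1)$ state of an automaton of polynomial size, which guesses the common letter.

Take final order-$n$ states $s,e_0,\dots,e_m$. Let $s$ read any branch and move to $\{s,e_0,\dots,e_m\}$. Let $e_j$ read a branch satisfying condition $j$ and move to $\emptyset$. Then $s$ accepts the stack of a reachable $\st{done}$ configuration exactly when that configuration is honest. Take $T=\{\conf{\st{done}}w\mid w\in\cL(s)\}$.
\end{proof}

\section{Conclusion}

At every order $n\ge2$, backward reachability for non-alternating CPDS takes $(n-1)$-fold exponential time, whatever stack automaton describes the target. The algorithm remains linear in the alphabet and the number of rules. The bound survives polynomial branching and any nesting of existential modalities. With regular targets, a single negation between two reachability questions raises the complexity to $n$-EXPTIME, which is the exact complexity of EF.

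We have not optimised the polynomial at the top of the tower, and we have not implemented the algorithm. Our lower bounds use control states, so they do not cover the systems with a single control state that are also studied in~\cite{HT10}.

\end{document}
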